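\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\title{An Improved Approximation Algorithm for Constrained Forests with Large Components Using Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Constrained Forest Problem: given a graph with nonnegative edge costs and an integer $k$, find a cheapest spanning forest in which every tree has at least $k$ vertices. For every fixed $\epsilon>0$ we give a deterministic polynomial-time $(\frac54+\epsilon)$-approximation algorithm, with $k$ part of the input. This improves the factor $\frac32$ obtained by Cou\"etoux in 2011~\cite{Cou11}.

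The guarantee holds for the whole class of downward monotone forest problems of Goemans and Williamson, in which the size bound is replaced by any requirement that is preserved under adding vertices. For this class it improves the $\frac32$-approximation of Cou\"etoux, Davis and Williamson~\cite{CDW15}. The algorithm chooses a family of constant-size trees by local search and completes it with minimum spanning tree edges.
\end{abstract}

\section{Introduction}

A basic task in network design is to divide the vertices of a graph into groups that are large enough, and to connect each group as cheaply as possible. In the \emph{Constrained Forest Problem}, also called lower-capacitated tree partitioning, we are given a graph $G=(V,E)$, costs $c\colon E\to\mathbb{Q}_{\ge0}$ and an integer $k$. We seek a minimum-cost spanning forest whose components all have at least $k$ vertices. The problem interpolates between two classical ones. For $k=2$ it is minimum-cost edge cover, which is solved by matching, and for $k=|V|$ it is the Minimum Spanning Tree (MST) problem. Forests of this kind are also used in data anonymization, where every record must be hidden in a group of at least $k$ records~\cite{AFK05,LM05b}.

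Imieli\'nska, Kalantari and Khachiyan~\cite{IKK93} proved that the problem is $\mathsf{NP}$-hard for $k\ge4$ and gave a greedy $2$-approximation. Bazgan, Cou\"etoux and Tuza~\cite{BCT11} showed that, unless $\mathsf{P}=\mathsf{NP}$, it has no polynomial-time approximation scheme for any $k\ge3$. Other $2$-approximations appear in~\cite{GW95,LM05a}. Goemans and Williamson~\cite{GW94} extended the greedy algorithm to all \emph{downward monotone} requirements, which we define below.

The factor $2$ was improved by Cou\"etoux~\cite{Cou11}. His greedy algorithm favors an edge that joins two undersized trees into one of sufficient size, and it achieves the factor $\frac32$. Davis and Williamson~\cite{DW12} gave a dual-fitting analysis and extended the result to downward monotone requirements; the joint journal version is~\cite{CDW15}. To our knowledge, $\frac32$ has remained the best factor for both problems.

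\begin{framed}
\noindent\textbf{Question.} Can the Constrained Forest Problem be approximated within a factor smaller than $\frac32$? Can this be done for every downward monotone requirement?
\end{framed}

\noindent\textbf{Downward Monotone Forest}: Every nonempty vertex set is declared \emph{small} or \emph{big}, and every nonempty subset of a small set is small. An oracle tells us whether a given set is small. An edge set $F$ is \emph{feasible} if every component of $(V,F)$ is big, or equivalently, if some edge of $F$ leaves every small set. The Downward Monotone Forest problem (DMF) asks for a cheapest feasible edge set. For example, one may require each component to reach a given total vertex weight, to contain a depot, to contain vertices of several different colors, or all of these at once.

\begin{framed}
\noindent\textbf{Result 1 (Formally as Theorem~\ref{thm:main}).} For every fixed $\epsilon>0$, DMF has a deterministic polynomial-time $(\frac54+\epsilon)$-approximation algorithm.
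\end{framed}

\noindent\textbf{Constrained Forest}: This is the case of DMF in which the small sets are those with fewer than $k$ vertices. Result~1 therefore gives the following.

\begin{framed}
\noindent\textbf{Result 2 (Formally as Corollary~\ref{cor:main}).} For every fixed $\epsilon>0$, the Constrained Forest Problem has a deterministic polynomial-time $(\frac54+\epsilon)$-approximation algorithm, with $k$ part of the input.
\end{framed}

The costs need not satisfy the triangle inequality. The exponent of the running time depends on $\epsilon$ and is large.

\subsection*{Further related work}

Several of our ingredients have a long history. The last step of our algorithm is the greedy procedure of~\cite{IKK93,GW94}. Improving an MST-based solution with components of bounded size is the standard approach to the Steiner tree problem~\cite{Zel93,BD97}, and Traub and Zenklusen~\cite{TZ22} select such components by local search. Like theirs, our search is non-oblivious in the sense of~\cite{KMSV98}: it is guided by a function other than the cost.

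Exchanges of constant size were analyzed for set packing by Hurkens and Schrijver~\cite{HS89} and, with weights, by Arkin and Hassin~\cite{AH98}. Our Lemma~\ref{lem:prices} is a bound of the same kind for conflict graphs with nonuniform degrees. Its proof uses the max-product recursion for weighted independent sets and its computation tree; see Sanghavi, Shah and Willsky~\cite{SSW09}. We prove everything that we need, apart from textbook properties of the MST.

\subsection{Notation}

Let $n=|V|$, and let $\OPT$ be the optimal cost. The components of $G$ can be treated separately, so we assume that $G$ is connected and that $V$ is big. Deleting an edge of a cycle preserves feasibility, so every feasible edge set contains a feasible forest.

For $t\ge0$, the \emph{clusters at level $t$} are the vertex sets of the components of $(V,\{e: c(e)\le t\})$. The clusters of all levels form a laminar family. The \emph{height} $H(v)$ of a vertex $v$ is the least level at which the cluster of $v$ is big. Two vertices in a common small cluster have the same height. For an integer $m\ge1$, an instance is \emph{$m$-separated} if every edge incident to a vertex $v$ costs at least $H(v)/m$.

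A \emph{cell} is a pair $(C,t)$, where $C$ is a small cluster at level $t$. The \emph{measure} of a set $\mathcal C$ of cells is
\[
\int_0^\infty \bigl|\{C:(C,t)\in\mathcal C\}\bigr|\,dt .
\]
All integrands in this paper are step functions. Let $U$ be the measure of the set of all cells. A cell $(C,t)$ \emph{meets} a tree if $C$ contains a vertex of that tree.

A tree $R$ in $G$ is \emph{big} if its vertex set is big. We write $\tp(R)$ for its largest edge cost, which is $0$ if $R$ has no edges. Let $j_R(t)$ be the number of edges of $R$ of cost greater than $t$, so that $c(R)=\int_0^\infty j_R(t)\,dt$. Deleting these edges splits $R$ into $j_R(t)+1$ \emph{pieces at level $t$}. Each piece lies in one cluster at level $t$.

For a family $\cK$ of trees, which may overlap, let $c(\cK)=\sum_{K\in\cK}c(K)$. A cell is \emph{covered} by $\cK$ if it meets some tree of $\cK$, and $\cov(\cK)$ is the measure of the covered cells. We write $\cov(R)$ for $\cov(\{R\})$.

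\section{Technical Overview and Our Contribution}

The greedy algorithm pays at most $U$, and $U\le2\,\OPT$. If we buy a family $\cK$ of big trees first, then greedy only has to pay for the cells that $\cK$ does not cover. The total is $c(\cK)+U-\cov(\cK)$. For the trees of an optimal forest this expression equals $\OPT$, so the task is to make the saving $\cov(\cK)-c(\cK)$ large.

We run local search on the function $\cov(\cK)-\frac54c(\cK)$. The extra quarter discourages trees that save little compared with their cost. In a separated instance it rules out all trees of more than constant size. Section~\ref{sec:general} makes any instance separated, at a small loss, by contracting cheap edges.

For the analysis we distribute the covered cells among the trees of a local optimum, and likewise among the trees of an optimal solution. This gives each tree a gain and produces a bipartite conflict graph between the two solutions. The difficulty is that conflicts occur at many levels, so one of our trees may conflict with many optimal trees. We choose the distribution so that \emph{every conflict after the second is paid for by a separate edge of our tree, whose cost is at least the gain of the conflicting optimal tree} (Lemma~\ref{lem:neighbors}).

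Local optimality then yields a price for each of our trees (Lemma~\ref{lem:prices}). These prices reduce the approximation guarantee to an inequality about one tree and its neighbors (Lemma~\ref{lem:local}).

\section{Improved Approximation Algorithm for Separated Instances}\label{sec:separated}

Fix an integer $m\ge1$, and put $s=4m$ and $r=s^{2m+1}$. A \emph{core} is a big tree with at most $s$ vertices. For a family $\cK$ of trees define
\[
\Phi(\cK)=\cov(\cK)-\tfrac54\,c(\cK).
\]
We call the components maintained by Kruskal's algorithm \emph{blocks}. Given $\cK$, a block is \emph{open} if it is small and contains no vertex of a tree of $\cK$.

\begin{algorithm}[ht]
\caption{Approximating DMF on an $m$-separated instance.}\label{alg:one}
\begin{algorithmic}[1]
\State Let $\cK=\emptyset$.
\State While removing at most $r$ cores and adding at most $r$ cores can increase $\Phi(\cK)$, do so.
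\State Let $F$ be the set of all edges of the trees of $\cK$.
\State Run Kruskal's algorithm on $G$, starting from singleton blocks. Whenever an edge merges two blocks of which at least one is open, add it to $F$.
\State \Return $F$.
\end{algorithmic}
\end{algorithm}

We first show that the output is feasible and bound its cost. This does not require separation.

\begin{lemma}\label{lem:complete}
For any instance and any family $\cK$ of big trees, lines 3--5 of Algorithm~\ref{alg:one} return a feasible edge set of cost at most $c(\cK)+U-\cov(\cK)$.
\end{lemma}

\begin{proof}
Two properties hold throughout line 4. Every open block is connected by edges of $F$, and every vertex of any other block lies in a big component of $(V,F)$. Both hold for singleton blocks. A merge has one of three forms.
\begin{enumerate}
\item Both blocks are open. Their union becomes connected, and it is either open or big.
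\item Exactly one block is open. It becomes attached to a big component, and the union is not open.
\item Neither block is open. Then the union is not open, and nothing is needed.
\end{enumerate}
The last block is $V$, which is not open. Hence $F$ is feasible.

The number of open blocks never increases, and it decreases whenever an edge is added. Once all edges of cost at most $t$ have been processed, the open blocks correspond to the uncovered cells at level $t$. The number of added edges of cost greater than $t$ is thus at most the number of these cells. Integrating over $t$ shows that line 4 costs at most $U-\cov(\cK)$.
\end{proof}

\subsection{Analysis of the Approximation Factor of Algorithm~\ref{alg:one}}

Our first lemma compares the cells that meet a tree with the cost of that tree. The lemma and its corollary hold in every instance.

\begin{lemma}\label{lem:count}
Let $R$ be a tree, let $v$ be a vertex of $R$, and let $\tau\ge0$. Let $\mathcal C$ be a set of cells that meet $R$, such that no $(C,t)\in\mathcal C$ has both $v\in C$ and $t\ge\tau$. Then $\mathcal C$ has measure at most $c(R)+\tau$. In particular, if $R$ is big, then
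\begin{equation}\label{eq:basic}
\cov(R)-c(R)\le H(v)\le\tp(R)\le c(R).
\end{equation}
\end{lemma}

\begin{proof}
Every cell of $\mathcal C$ at level $t$ contains a piece of $R$ at level $t$. So there are at most $j_R(t)+1$ such cells. For $t\ge\tau$ the piece containing $v$ is excluded, and there are at most $j_R(t)$. Integration gives the first claim.

Taking $\tau=H(v)$ gives the first inequality of~\eqref{eq:basic}. At level $\tp(R)$ all of $R$ lies in one cluster, and this cluster is big. Hence $H(v)\le\tp(R)$.
\end{proof}

\begin{corollary}\label{cor:U}
$\OPT\le U\le2\,\OPT$.
\end{corollary}

\begin{proof}
The first inequality is Lemma~\ref{lem:complete} with $\cK=\emptyset$. The trees $R$ of an optimal forest cover all cells, and each has $\cov(R)\le2c(R)$ by~\eqref{eq:basic}.
\end{proof}

The next lemma concerns arbitrary weighted bipartite graphs. We prove it in Section~\ref{sec:prices}. As usual, $N(\cdot)$ denotes the set of neighbors and $w(S)=\sum_{a\in S}w_a$.

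\begin{lemma}\label{lem:prices}
Consider a bipartite graph with sides $A$ and $B$ and maximum degree at most $s$, where $s\ge2$. Let $w_a>0$ for $a\in A$ and $w_b\ge0$ for $b\in B$. Suppose that $w(S)\le w(N(S))$ for every $S\subseteq A$ with $|S|\le s^{2m}$. Then there are prices $p_b\in[0,w_b]$ such that
\[
w(A)\le\frac{w(B)}{m}+\sum_{b\in B}\Biggl(w_b-p_b+\sum_{a\in N(b)}\Bigl(\frac{w_a}{6}+\frac{\min\{p_b,w_a\}}{3}\Bigr)\Biggr).
\]
\end{lemma}

From now on the instance is $m$-separated, and $\cK$ is the family at the end of line 2. We compare it with the following family.

\begin{lemma}\label{lem:reference}
There is a family $\cQ$ of cores with $\Phi(\cQ)\ge U-\frac54\OPT$.
\end{lemma}

\begin{proof}
The trees of an optimal forest have $\Phi$-value $U-\frac54\OPT$. Deleting a tree $Q$ with $\cov(Q)\le\frac54c(Q)$ from a family does not decrease $\Phi$. Delete all such trees, and let $\cQ$ consist of the others.

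Let $Q\in\cQ$. By~\eqref{eq:basic}, every vertex $v$ of $Q$ satisfies $H(v)>c(Q)/4$. By separation, every edge of $Q$ costs more than $c(Q)/(4m)$. Thus $Q$ has fewer than $4m$ edges and is a core.
\end{proof}

We regard $\cK$ and $\cQ$ as disjoint, taking two copies of any core that lies in both. Fix an arbitrary linear order on $\cQ$.

Call a small cluster \emph{mixed} if it meets both a core of $\cK$ and a core of $\cQ$. A \emph{link} is an inclusion-minimal mixed cluster. By laminarity, distinct links are disjoint. For each link $L$, choose cores $K_L\in\cK$ and $Q_L\in\cQ$ that meet $L$. The \emph{conflict graph} is the bipartite graph on $\cQ\cup\cK$ in which $Q_L$ and $K_L$ are adjacent for every link $L$. A core meets at most $s$ links, so the maximum degree is at most $s$.

We assign \emph{owners} to every cell $(C,t)$ that meets a core of $\cK\cup\cQ$.
\begin{itemize}
\item If $C$ is mixed, choose a link $L\subseteq C$ for which $Q_L$ is as early as possible. The cell has the two owners $K_L$ and $Q_L$.
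\item If $C$ is not mixed, the cell has one owner, an arbitrary core of $\cK\cup\cQ$ that meets it.
\end{itemize}
For $R\in\cK\cup\cQ$, let $o_R$ be the measure of the cells owned by $R$. Define the \emph{gain} and the \emph{weight} of $R$ by
\[
g_R=o_R-c(R),\qquad w_R=o_R-\tfrac54c(R)=g_R-\tfrac14c(R).
\]
A cell covered by one of the two families has exactly one owner in that family. Therefore
\begin{equation}\label{eq:sums}
w(\cQ)=\Phi(\cQ),\qquad w(\cK)=\Phi(\cK),\qquad \sum_{K\in\cK}g_K=\cov(\cK)-c(\cK).
\end{equation}
Since $o_R\le\cov(R)$, inequality~\eqref{eq:basic} also gives
\begin{equation}\label{eq:gain}
g_R\le H(v)\le\tp(R)\le c(R)\qquad\text{for every vertex $v$ of $R$.}
\end{equation}

\begin{lemma}\label{lem:exchange}
We have $w_K\ge0$ for every $K\in\cK$. Moreover, $w(\cS)\le w(N(\cS))$ for every $\cS\subseteq\cQ$ with $|\cS|\le s^{2m}$.
\end{lemma}

\begin{proof}
Let $\cS\subseteq\cQ$ and $N(\cS)\subseteq\cK'\subseteq\cK$. Remove $\cK'$ from $\cK$ and add $\cS$. We claim that the indicator of a cell being covered changes by at least
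\[
\Delta=\mathbf 1[\text{it has an owner in }\cS]-\mathbf 1[\text{it has an owner in }\cK'].
\]
There are three cases.
\begin{enumerate}
\item The cell has an owner in $\cS$. It is then covered after the exchange. If it was also covered before, it is mixed and its other owner lies in $N(\cS)$, so $\Delta=0$. Otherwise the indicator increases by $1=\Delta$.
\item The cell has an owner in $\cK'$ and none in $\cS$. Then $\Delta=-1$, and the claim is trivial.
\item The cell has no owner in $\cS\cup\cK'$. Then $\Delta=0$. If the cell was covered before, its owner in $\cK$ still covers it.
\end{enumerate}
The cost of the family grows by at most $c(\cS)-c(\cK')$. Hence $\Phi$ changes by at least $w(\cS)-w(\cK')$. By local optimality, this is at most $0$ whenever $|\cS|,|\cK'|\le r$.

Taking $\cS=\emptyset$ and $\cK'=\{K\}$ proves the first statement. Taking $\cK'=N(\cS)$, which has at most $s|\cS|\le r$ members, proves the second.
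\end{proof}

Let $\cQ^+=\{Q\in\cQ:w_Q>0\}$. The next lemma is the reason for using an order on $\cQ$ to choose owners.

\begin{lemma}\label{lem:neighbors}
Let $K\in\cK$, and let $Q_1,\dots,Q_d$ be its neighbors in $\cQ^+$, numbered so that $g_{Q_1}\ge\dots\ge g_{Q_d}$. Then:
\begin{enumerate}
\item[(a)] $w_{Q_i}\le\frac34\tp(K)$ for every $i$;
\item[(b)] $g_{Q_i}\ge w_{Q_i}+\frac14g_K$ for every $i$;
\item[(c)] $\sum_{i\ge3}g_{Q_i}\le c(K)-\tp(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i$, choose a link $L_i$ with $K_{L_i}=K$ and $Q_{L_i}=Q_i$. All vertices of $L_i$ have the same height $h_i$. Applying~\eqref{eq:gain} to both cores gives
\[
g_{Q_i}\le h_i\le\tp(K),\qquad g_K\le h_i\le c(Q_i).
\]
Thus $w_{Q_i}=g_{Q_i}-\frac14c(Q_i)\le g_{Q_i}-\frac14h_i$, and (a) and (b) follow.

For (c), choose a vertex $v_i$ of $K$ in each $L_i$. We claim that if $i\ne i'$ and both $g_{Q_i}$ and $g_{Q_{i'}}$ exceed $t\ge0$, then $v_i$ and $v_{i'}$ lie in different pieces of $K$ at level $t$.

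Suppose they do not, and say that $Q_i$ precedes $Q_{i'}$ in the fixed order on $\cQ$. Some cluster $C$ at level $t$ meets both of the disjoint links $L_i$ and $L_{i'}$. By laminarity it contains both. Let $v$ be a vertex of $Q_{i'}$ in $L_{i'}$. At every level $t'\ge t$ the cluster of $v$ contains $L_i$. It is therefore either big, or mixed with an owner in $\cQ$ that is no later than $Q_i$. In neither case is it owned by $Q_{i'}$. Lemma~\ref{lem:count}, applied to the cells owned by $Q_{i'}$ with $\tau=t$, gives $g_{Q_{i'}}\le t$. This contradiction proves the claim.

Now let $i\ge3$. For every $0\le t<g_{Q_i}$, the claim shows that $K$ has at least $i$ pieces at level $t$, and hence at least $i-1$ edges of cost greater than $t$. So the $(i-1)$-st most expensive edge of $K$ costs at least $g_{Q_i}$. Summing over $i\ge3$ does not use the most expensive edge, which proves (c).
\end{proof}

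We can now bound the contribution of a single core to the sum in Lemma~\ref{lem:prices}.

\begin{lemma}\label{lem:local}
Let $K$ and $Q_1,\dots,Q_d$ be as in Lemma~\ref{lem:neighbors}. For every $p\in[0,w_K]$,
\[
w_K-p+\sum_{i=1}^d\Bigl(\frac{w_{Q_i}}{6}+\frac{\min\{p,w_{Q_i}\}}{3}\Bigr)\le g_K .
\]
\end{lemma}

\begin{proof}
Write $g=g_K$, $T=\tp(K)$ and $\Lambda=c(K)-T$, and let $f_i$ be the $i$-th term of the sum. We must show that
\begin{equation}\label{eq:goal}
\sum_i f_i\le p+\frac{T+\Lambda}{4}.
\end{equation}
By Lemma~\ref{lem:neighbors}(a), each $f_i$ is at most $T/8+p/3$. The terms with $i\le2$ thus contribute at most $T/4+2p/3$.

For $i\ge3$ put $e_i=f_i-g_{Q_i}/4$, and let $I=\{i\ge3:e_i>0\}$. By Lemma~\ref{lem:neighbors}(c), the terms with $i\ge3$ contribute at most $\Lambda/4+\sum_{i\in I}e_i$. It therefore suffices to prove $\sum_{i\in I}e_i\le p/3$. We may assume $I\ne\emptyset$.

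Lemma~\ref{lem:neighbors}(b) gives
\begin{equation}\label{eq:excess}
e_i\le\frac{\min\{p,w_{Q_i}\}}{3}-\frac{w_{Q_i}}{12}-\frac g{16}
\le\frac{\min\{p,w_{Q_i}\}}{4}-\frac g{16}.
\end{equation}
Hence $p>g/4$. Also, every $i\in I$ has $w_{Q_i}>g/4$, and so $g_{Q_i}>g/2$ by (b). By (c) we get $\Lambda>|I|\,g/2$. Since $T\ge g$ by~\eqref{eq:gain},
\begin{equation}\label{eq:p}
\frac g4<p\le w_K=g-\frac{T+\Lambda}{4}<\frac{6-|I|}{8}\,g .
\end{equation}
As $g\ge w_K\ge0$, this forces $|I|\le3$. Two cases remain.
\begin{enumerate}
\item If $|I|\le2$, then~\eqref{eq:p} gives $g\ge4p/3$. By~\eqref{eq:excess}, $\sum_{i\in I}e_i\le p/2-g/8\le p/3$.
\item If $|I|=3$, then~\eqref{eq:p} gives $g\ge8p/3$. By~\eqref{eq:excess}, $\sum_{i\in I}e_i\le3p/4-3g/16\le p/4$.
\end{enumerate}
This proves~\eqref{eq:goal}.
\end{proof}

\begin{theorem}\label{thm:ratio}
On an $m$-separated instance, Algorithm~\ref{alg:one} returns a feasible edge set of cost at most $(\frac54+\frac2m)\OPT$.
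\end{theorem}

\begin{proof}
By Lemma~\ref{lem:exchange}, we may apply Lemma~\ref{lem:prices} to the conflict graph restricted to $A=\cQ^+$ and $B=\cK$. Combining it with Lemmas~\ref{lem:reference} and~\ref{lem:local} and with~\eqref{eq:sums}, we obtain
\[
U-\tfrac54\OPT\;\le\; w(\cQ)\;\le\; w(\cQ^+)\;\le\;\frac{w(\cK)}{m}+\sum_{K\in\cK}g_K\;\le\;\frac Um+\cov(\cK)-c(\cK).
\]
By Lemma~\ref{lem:complete} and Corollary~\ref{cor:U}, the output is feasible and costs at most
\[
c(\cK)+U-\cov(\cK)\le\tfrac54\OPT+\frac Um\le\Bigl(\frac54+\frac2m\Bigr)\OPT.\qedhere
\]
\end{proof}

The constant $\frac54$ cannot be lowered for this algorithm. Let $G$ be a path with unit costs on $n$ vertices, where $5$ divides $n$, and let the big sets be those with at least five vertices. The cells are the singletons at levels $t<1$. A core with $q\ge5$ vertices adds at most $q-\frac54(q-1)\le0$ to $\Phi$, so $\cK$ stays empty. If Kruskal's algorithm scans the path from one end, line 4 takes all $n-1$ edges. The optimum is $4n/5$.

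\subsection{Implementation of Algorithm~\ref{alg:one} in Polynomial Time}

There are at most $2n-1$ distinct clusters. One run of Kruskal's algorithm and $O(n)$ oracle calls determine the small clusters and the levels at which they exist. From these we can compute $H$, $U$ and $\Phi$ in polynomial time. The cores can be listed in time $n^{O(m)}$.

Suppose that all costs are integer multiples of some $\sigma>0$. Then $\Phi$ is always a multiple of $\sigma/4$. It starts at $0$ and never exceeds $U$, so line 2 makes at most $4U/\sigma$ exchanges. Each is found by trying at most $n^{O(mr)}$ possibilities. Together with Theorem~\ref{thm:ratio}, this gives the following.

\begin{theorem}\label{thm:separated}
Fix $m$. On an $m$-separated instance whose costs are integer multiples of $\sigma$, Algorithm~\ref{alg:one} computes a $(\frac54+\frac2m)$-approximation in time polynomial in the input size and in $U/\sigma$.
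\end{theorem}

\subsection{Proof of Lemma~\ref{lem:prices}}\label{sec:prices}

The hypothesis for $|S|=1$ shows that every $a\in A$ has a neighbor. For every edge $ab$ with $a\in A$ and $b\in B$, set $u^0_{ab}=0$. For $i\ge0$ define
\begin{align}
u^{i+1}_{ab}&=\max\Biggl\{0,\;w_a-\sum_{b'\in N(a)\setminus\{b\}}\Bigl(w_{b'}-\sum_{a'\in N(b')\setminus\{a\}}u^i_{a'b'}\Bigr)\Biggr\},\label{eq:rec}\\
p^i_b&=w_b-\sum_{a\in N(b)}u^i_{ab}.\notag
\end{align}
The right side of~\eqref{eq:rec} is nondecreasing in $u^i$, and $u^1\ge u^0$. By induction $u^{i+1}\ge u^i$, and hence $w_b=p^0_b\ge p^1_b\ge\cdots$. The required prices will be one of the vectors $p^i$.

\medskip\noindent\textbf{The prices are nonnegative.}
Fix $b_0\in B$. To show that $p^m_{b_0}\ge0$, we build a rooted tree whose nodes are labeled by vertices of the graph. Nodes with labels in $B$ also carry an index. The root has label $b_0$ and index $m$.
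\begin{itemize}
\item A node with label $b\in B$ and index $i\ge1$ has one child labeled $a$ for every $a\in N(b)$ with $u^i_{ab}>0$, except for the label of its own parent.
\item That child has in turn one child with label $b'$ and index $i-1$ for every $b'\in N(a)\setminus\{b\}$.
\item Nodes of index $0$ have no children.
\end{itemize}
Give a node the value $w_a$ if its label is $a\in A$, and the value $-w_b$ if its label is $b\in B$. Consider a node labeled $a$ whose parent has label $b$ and index $i$. By~\eqref{eq:rec} and induction on $i$, its subtree has total value $u^i_{ab}$. The whole tree therefore has value $-p^m_{b_0}$. If $x_v$ denotes the number of nodes labeled $v$, this says that
\[
p^m_{b_0}=\sum_{b\in B}x_bw_b-\sum_{a\in A}x_aw_a .
\]

Let $ab$ be an edge of the graph. Every node labeled $a$ is adjacent to exactly one node labeled $b$, and every node labeled $b$ is adjacent to at most one node labeled $a$. Hence $x_a\le x_b$. For $\ell\ge1$, the sets $A_\ell=\{a\in A:x_a\ge\ell\}$ and $B_\ell=\{b\in B:x_b\ge\ell\}$ thus satisfy $N(A_\ell)\subseteq B_\ell$.

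The tree has at most $s+s^3+\dots+s^{2m-1}\le s^{2m}$ nodes with labels in $A$. So the hypothesis applies to each $A_\ell$, and
\[
p^m_{b_0}=\sum_{\ell\ge1}\bigl(w(B_\ell)-w(A_\ell)\bigr)\ge0 .
\]

\medskip\noindent\textbf{Choosing the prices.}
As $i$ runs from $0$ to $m$, the sum $\sum_bp^i_b$ starts at $w(B)$ and remains nonnegative. Hence there is an $i<m$ with $\sum_b(p^i_b-p^{i+1}_b)\le w(B)/m$. Set $p=p^i$. Then $0\le p_b\le w_b$, and
\begin{equation}\label{eq:messages}
\sum_{b\in B}\sum_{a\in N(b)}u^{i+1}_{ab}=\sum_{b\in B}(w_b-p^{i+1}_b)\le\frac{w(B)}m+\sum_{b\in B}(w_b-p_b).
\end{equation}

\medskip\noindent\textbf{Bounding the remainder.}
Fix $a\in A$, let $d$ be its degree, and put
\[
X_a=w_a-\sum_{b\in N(a)}u^{i+1}_{ab}.
\]
Clearly $X_a\le w_a$. Let $b^*$ be a neighbor of $a$ with the largest price. By~\eqref{eq:rec} and monotonicity,
\[
u^{i+1}_{ab^*}\ge w_a-\sum_{b\in N(a)\setminus\{b^*\}}(p_b+u^i_{ab})\ge w_a-\sum_{b\in N(a)\setminus\{b^*\}}(p_b+u^{i+1}_{ab}).
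\]
Thus $X_a\le\sum_{b\in N(a)\setminus\{b^*\}}p_b$. Writing $P=\sum_{b\in N(a)}\min\{p_b,w_a\}$, the two bounds on $X_a$ imply
\[
X_a\le\sum_{b\in N(a)\setminus\{b^*\}}\min\{p_b,w_a\}\le\Bigl(1-\frac1d\Bigr)P .
\]
We take a convex combination of this bound and $X_a\le w_a$, depending on $d$.
\begin{enumerate}
\item If $d=1$, then $X_a\le0$.
\item If $d=2$, then $X_a\le\frac13w_a+\frac23\cdot\frac P2$.
\item If $d=3$, then $X_a\le\frac12w_a+\frac12\cdot\frac{2P}3$.
\item If $d\ge4$, then $X_a\le\frac23w_a+\frac13P$.
\end{enumerate}
In every case
\[
X_a\le\frac{d\,w_a}{6}+\frac P3=\sum_{b\in N(a)}\Bigl(\frac{w_a}6+\frac{\min\{p_b,w_a\}}3\Bigr).
\]
Summing over $a\in A$ and adding~\eqref{eq:messages} proves the lemma.\qed

\section{Downward Monotone Forest and Constrained Forest}\label{sec:general}

Algorithm~\ref{alg:two} reduces a general instance to a separated one. The rounding in line 2 serves only to bound the running time. After a contraction, a set of contracted vertices is small if the union of the corresponding original vertices is small. We delete loops and keep a cheapest edge from each parallel class.

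\begin{algorithm}[ht]
\caption{Approximating DMF with accuracy $0<\epsilon\le1$.}\label{alg:two}
\begin{algorithmic}[1]
\State Let $m=\lceil10/\epsilon\rceil$. If $U=0$, return the solution of Lemma~\ref{lem:complete} for $\cK=\emptyset$.
\State Round every cost up to a multiple of $\sigma=U/(mn)$. Use the rounded costs and their heights from here on.
\State Compute an MST by Kruskal's algorithm. Let $F_0$ consist of its edges $uv$ with $c(uv)<H(u)/m$.
\State Run Algorithm~\ref{alg:one} on the contracted graph $G/F_0$ to obtain $F_1$.
\State \Return a spanning forest of $(V,F_0\cup F_1)$ with the same components.
\end{algorithmic}
\end{algorithm}

If $c(uv)<H(u)$, then $u$ and $v$ share a small cluster and have the same height. The condition in line 3 is therefore symmetric in $u$ and $v$.

\subsection{Analysis of the Approximation Factor of Algorithm~\ref{alg:two}}

\begin{lemma}\label{lem:contract}
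For any instance $G$, define $F_0$ as in line 3. Then $G/F_0$ is $m$-separated, and
\[
c(F_0)+\OPT(G/F_0)\le\Bigl(1+\frac1m\Bigr)\OPT(G).
\]
\end{lemma}

\begin{proof}
We first check that the contraction preserves heights. A vertex of height $0$ is incident to no edge of $F_0$ and keeps height $0$. If $H(v)>0$, let $M$ be the set of vertices reachable from $v$ along edges of cost less than $H(v)$. This is a small cluster, and all its vertices have height $H(v)$. So every edge of $F_0$ that touches $M$ lies inside $M$. After the contraction, the cluster of $v$ is thus contained in the image of $M$ at all levels below $H(v)$. At level $H(v)$ it is still big.

Now let $uv$ be any edge with $c(uv)<H(u)/m$. Every edge on the MST path from $u$ to $v$ costs at most $c(uv)$. All vertices of this path therefore have height $H(u)$, and the path lies in $F_0$. So $uv$ becomes a loop. This proves that $G/F_0$ is $m$-separated.

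For the cost bound, start with an optimal forest $F^*$ of $G$ and insert the missing edges $e\in F_0$ one at a time.
\begin{itemize}
\item If $e$ closes a cycle, delete the edge of the cycle that comes last in Kruskal's order. This edge is not in the MST, so it is not in $F_0$, and it costs at least $c(e)$. The components do not change and the cost does not increase.
\item If $e$ joins two components, keep it and delete nothing.
\end{itemize}
The edges of the second kind form a forest whose nodes are the trees of $F^*$. By rooting this forest, we can assign each such edge $e$ to a different tree $Q$ of $F^*$ that contains an endpoint $u$ of $e$. By~\eqref{eq:basic}, $c(e)<H(u)/m\le c(Q)/m$.

We end with a feasible forest that contains $F_0$ and costs at most $(1+\frac1m)\OPT(G)$. Its edges outside $F_0$ give a feasible solution for $G/F_0$.
\end{proof}

\begin{theorem}\label{thm:general}
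Algorithm~\ref{alg:two} returns a feasible forest of cost at most $(\frac54+\epsilon)\OPT$.
\end{theorem}

\begin{proof}
If $U=0$, the output is feasible and has cost $0$. Otherwise, feasibility follows from that of $F_1$. A forest has fewer than $n$ edges, so rounding increases the optimum by at most $n\sigma=U/m\le2\,\OPT/m$. By Theorem~\ref{thm:ratio} and Lemma~\ref{lem:contract}, the rounded cost of the output is at most
\[
c(F_0)+\Bigl(\frac54+\frac2m\Bigr)\OPT(G/F_0)\le\Bigl(\frac54+\frac2m\Bigr)\Bigl(1+\frac1m\Bigr)\Bigl(1+\frac2m\Bigr)\OPT .
\]
Since $m\ge10$, the factor is at most $\frac54+\frac7m\le\frac54+\epsilon$. The original cost of the output is no larger than its rounded cost.
\end{proof}

\subsection{Implementation of Algorithm~\ref{alg:two} in Polynomial Time}

Only line 4 needs attention. Let $U'$ be the measure of all cells of $G/F_0$. By Corollary~\ref{cor:U}, the rounded instance has optimum at most $U+U/m\le2U$, and contraction does not increase the optimum. A second application of the corollary gives $U'\le4U$. Hence $U'/\sigma\le4mn$, and Theorems~\ref{thm:separated} and~\ref{thm:general} yield our main result.

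\begin{theorem}\label{thm:main}
For every fixed $\epsilon>0$, there is a deterministic $(\frac54+\epsilon)$-approximation algorithm for DMF that uses polynomial time and polynomially many oracle calls.
\end{theorem}

For the Constrained Forest Problem, an oracle call only compares the size of a set with $k$. The size bound on cores counts contracted vertices and does not depend on $k$.

\begin{corollary}\label{cor:main}
For every fixed $\epsilon>0$, the Constrained Forest Problem, with $k$ part of the input, has a deterministic polynomial-time $(\frac54+\epsilon)$-approximation algorithm.
\end{corollary}

\section{Future Work}

The tight example after Theorem~\ref{thm:ratio} arises because $\Phi$ ignores trees that save at most a quarter of their cost. It is natural to run Algorithm~\ref{alg:one} with $\cov(\cK)-\lambda\,c(\cK)$ for some $\lambda<\frac54$. More trees then become worth buying, and each may conflict with more optimal trees. We do not know the best factor obtainable in this way. Our analysis counts the edges of a tree in $\cK$ to control its conflicts, but it makes no such count for the trees in $\cQ$, so there may be room for improvement.

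A second question concerns the running time. Cou\"etoux's algorithm is a fast greedy procedure, whereas ours enumerates very large exchanges. It would be interesting to beat the factor $\frac32$ with a few matching and MST computations.

\end{document}
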